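\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\Fn}[1]{\texttt{#1}}
\newcommand{\first}{\operatorname{first}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Tree-Restricted Shortcuts without Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shortcuts let many disjoint parts of a network communicate at the same time, even when
the parts themselves have large diameter. Suppose that $N$ parts have a shortcut with
congestion $c$ and block parameter $b$ inside a spanning tree of depth $O(D)$. Haeupler,
Izumi and Zuzic proved that a CONGEST algorithm can then quickly find one with congestion
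$O(c\log N)$ and block parameter $3b$. Their construction deletes overloaded tree edges.
Doing this quickly takes random sampling or, in later work, a heavy-path decomposition.

We give a simpler proof that never tests an edge for overload. Each tree edge is assigned
to the first $3c$ and the last $3c$ parts that occur below it in depth-first order. One
counting argument shows that this rule at most doubles the total number of blocks, and
one pipelined pass computes it. The proof is self-contained and gives a slightly stronger
theorem: the algorithm is deterministic and runs in $O(b(D+c)\log N)$ rounds.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Consider a network with $n$ nodes and diameter $D$ whose links carry $O(\log n)$ bits per
round. Problems such as the minimum spanning tree can require
$\widetilde{\Omega}(\sqrt n)$ rounds even when $D$ is logarithmic~\cite{DS11}.\footnote{A
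tilde hides factors polylogarithmic in $n$.} Ghaffari and Haeupler~\cite{GH16} introduced
\textbf{low-congestion shortcuts} to beat this bound on planar networks, and built them
from an embedding. Haeupler, Izumi and Zuzic~\cite{HIZ} removed the need for an embedding.
They showed that if a good shortcut exists inside a given spanning tree, then a nearly as
good one can be found with no further knowledge of the network. This paper gives a simpler
proof of their theorem.

\subsection{A brief overview of tree-restricted shortcuts}

We are given disjoint connected node sets $P_1,\dots,P_N$, called parts, and a rooted
spanning tree $T$ of depth $O(D)$. A $T$-restricted shortcut lends a set $H_i$ of tree
edges to each part $P_i$. These edges group the nodes of $P_i$ into subtrees, called
\textbf{blocks}, inside which communication is fast. There are two competing goals. Each
edge should serve few parts (small \textbf{congestion}), and each part should have few
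blocks (small \textbf{block parameter}). Section~\ref{sec:def} has the formal definitions.

\subsection{Our contribution}

\begin{theorem}\label{thm:main}
Let $T$ be a spanning tree of depth $O(D)$, and suppose that the parts $P_1,\dots,P_N$
have a $T$-restricted shortcut with congestion $c$ and block parameter $b$. Then a
deterministic CONGEST algorithm finds a $T$-restricted shortcut with congestion
$O(c\log N)$ and block parameter $3b$ in $O(b(D+c)\log N)$ rounds.
\end{theorem}

The main theorem of~\cite{HIZ} makes the same assumption and gives the same output
parameters, with high probability, in $O(D\log n\log N+b(D+c)\log N)$ rounds. It is
therefore implied by Theorem~\ref{thm:main}.

We keep the outer loop of~\cite{HIZ}: build a tentative shortcut, retire the parts that
have few blocks, and repeat. The new ingredient is the tentative shortcut.
\begin{quote}
\emph{Assign each tree edge to the first $3c$ and the last $3c$ distinct parts that occur
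below it in depth-first order.}
\end{quote}
To analyze this rule, we mark the two ends of every block of the promised shortcut and cut
the depth-first order into segments with at most $2c$ marks each. The rule turns out to
connect every node of a part to the lowest common ancestor of its segment. As a result,
each segment costs at most $c$ additional blocks.

\subsection{Related work}

\paragraph{Earlier proofs.}
In~\cite{HIZ}, part IDs climb the tree, and an edge reached by more than $2c$ of them is
deleted. The analysis first bounds the number of deleted edges and then the number of parts
they harm. A node must count the arriving IDs before it forwards any, so a direct
implementation takes $O(Dc)$ rounds. To reach the claimed running time, the counts are
estimated from a random sample of the parts. This step needs shared randomness, a Chernoff
bound for each tail, and a second pass to route all the IDs.

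Haeupler, Hershkowitz and Wajc~\cite{HHW18} gave a deterministic construction with
congestion $\tO(c)$ and block parameter $O(b)$ in $\tO(b(D+c))$ rounds. It uses a heavy-path
decomposition and a divide-and-conquer routine on each path. They also obtain near-linear
message complexity and a randomized bound of $\tO(bD+c)$ rounds; we claim neither.
Ghaffari and Haeupler~\cite{GH21} used the deletion rule to prove that graphs without dense
minors have good shortcuts.

Under our rule, the $t$-th ID that a node sends depends only on its own part and the first
$t$ IDs sent by each child. The rule is therefore fast as it stands, and needs neither
sampling nor a decomposition. We are not aware of an earlier use of this rule or of its
analysis by segments.

\paragraph{Ideas taken from elsewhere.}
Besides the outer loop, we take from~\cite{HIZ} the observation~\eqref{eq:inside} below,
which also underlies their analysis. Lemmas~\ref{lem:route} and~\ref{lem:verify} are
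versions of their routing and verification lemmas, and we give different, short proofs of
both. The first uses the folklore top-down greedy coloring of subtrees, with time slots as
colors; Elkin and Goldenfeld~\cite{EG26} also schedule aggregation by time slots. The second
uses the standard technique of forwarding the smallest unsent item~\cite{Pel00,LP13}.
Finally, our rule was suggested by paging. When $T$ is a path, keeping the first $3c$ parts
below each edge is the least-recently-used policy, which Sleator and Tarjan~\cite{ST85}
compared with an optimal policy that has a smaller cache. The proof of
Theorem~\ref{thm:main} does not invoke any of these results.

\section{Preliminary: CONGEST Model}

The network is a connected graph $G=(V,E)$ with $n$ nodes and diameter $D$. In each
synchronous round, a node may send $O(\log n)$ bits to every neighbor. Nodes and parts have
unique $O(\log n)$-bit IDs, and we identify the ID of $P_i$ with $i$. As in~\cite{HIZ},
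every node is given the ID of its part (if any), its parent and children in a rooted
spanning tree $T$ of depth $h=O(D)$, and the positive integers $b$ and $c$. In $O(D)$
rounds it learns $h$, its own depth, and the node and part IDs of its neighbors. Inside
$O(\cdot)$, logarithms are taken to be at least $1$.

We organize communication on $T$ in \textbf{waves}. In an upward wave, each node may send
one message to its parent after hearing from its children. A downward wave is the reverse.
A sequence of $K$ waves in one direction takes $O(D+K)$ rounds: a node of depth $d$ sends
its message for wave $t$ in round $h-d+t$ if the waves go up, and in round $d+t$ if they
go down.

\section{Tree-Restricted Shortcuts}

This section fixes notation, proves two routing facts, and states the main result in detail.

\subsection{Definition}\label{sec:def}

The \textbf{parts} are disjoint nonempty sets $P_1,\dots,P_N\subseteq V$, each inducing a
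connected subgraph of $G$. Let $E[P_i]$ be the edge set of that subgraph.

\begin{definition}[\cite{HIZ}]
A \textbf{$T$-restricted shortcut} is a sequence $(H_1,\dots,H_N)$ of sets of edges of $T$.
The \textbf{blocks} of $P_i$ are the connected components of $(V,H_i)$ that meet $P_i$. The
shortcut has \textbf{block parameter} $b$ if no part has more than $b$ blocks. It has
\textbf{congestion} $c$ if no edge lies in more than $c$ of the sets $E[P_i]\cup H_i$.
\end{definition}

All shortcuts below are $T$-restricted. Each block is a subtree of $T$, and its
\textbf{top} is its node closest to the root. We describe a shortcut by its \textbf{lists}
\[
L_v=\{\,i : \text{the edge from $v$ to its parent is in } H_i\,\},
\qquad L_{\mathrm{root}}=\emptyset .
\]
Its \textbf{load} is $\max_v|L_v|$. Congestion $c$ implies load at most $c$. Conversely,
load $K$ implies congestion $K+1$, because the sets $E[P_i]$ are disjoint. A shortcut is
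\textbf{known} if each $L_v$ is known to $v$ and to its parent. To find a shortcut means to
make it known.

\subsection{Deterministic routing on tree-restricted shortcuts}

In both lemmas we are given a known shortcut, and all nodes know an upper bound $K$ on
its load.

\begin{lemma}[Block minimum]\label{lem:route}
Suppose that each node of each part holds an $O(\log n)$-bit value. In $O(D+K)$ rounds,
for all $i$ at once, each $u\in P_i$ can learn the minimum value held by a node of $P_i$
in its block.
\end{lemma}

\begin{proof}
First run $K$ downward waves. In each, a node $v$ treats each child $w$ as follows. If $v$
has just received an ID in $L_w$, it relays that ID to $w$. Otherwise it sends an ID of
$L_w\setminus L_v$ that it has not yet sent to $w$, if one remains. By induction from the
root, $w$ receives each ID of $L_w$ exactly once: the relays take $|L_w\cap L_v|$ waves,
which leaves at least $|L_w\setminus L_v|$ waves for the rest. Call the number of the wave
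in which an ID crosses an edge its \emph{slot} on that edge. An ID in $L_w\cap L_v$ has the
same slot on the parent edges of $w$ and $v$.

Now run $K$ upward waves. In the slot of $i\in L_v$, node $v$ sends the minimum of its own
value (if $v\in P_i$) and the values from its children $w$ with $i\in L_w$, where
$\min\emptyset=\infty$. Those values arrive in the same wave. Afterwards the top of each
block knows the block's minimum, and $K$ downward waves distribute it in the same slots.
\end{proof}

\begin{lemma}[Verification]\label{lem:verify}
For any integer $\beta\ge1$, in $O(\beta(D+K))$ rounds each node of each part can learn
whether its part has more than $\beta$ blocks.
\end{lemma}

\begin{proof}
All parts work in parallel; consider $P_i$. Using Lemma~\ref{lem:route}, name each block by
the smallest ID of a node of $P_i$ in it. Call two blocks neighbors if an edge of $E[P_i]$
joins them. This graph of blocks is connected, because $P_i$ is.

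Initially each block knows only its own name. In each of $2\beta+1$ steps, each block
announces to its neighbors the smallest name that it knows and has not yet announced, if
there is one. A step takes $O(D+K)$ rounds: every node of $P_i$ proposes the smallest such
name that it has heard, learns the minimum proposal in its block by Lemma~\ref{lem:route},
and sends this minimum along its edges in $E[P_i]$.

We claim that \emph{if the block named $y$ is within distance $d$ of a block $B$, then
after $d+j$ steps $B$ has announced $y$ or at least $j$ names smaller than $y$.} Use
induction on $d+j$; the case $j=0$ is trivial. By the claim for $(d,j-1)$, we may assume
that after $d+j-1$ steps $B$ has announced exactly $j-1$ names smaller than $y$, and not
$y$ itself. At this time $B$ knows a name at most $y$ that it has not announced. This is
clear if $B$ is named $y$, and otherwise follows from the claim for $(d-1,j)$ at a neighbor
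of $B$. So $B$ announces such a name in step $d+j$, proving the claim.

If $P_i$ has more than $\beta$ blocks, then at least $\beta+1$ of them are within distance
$\beta$ of any block $B$. Take $d=\beta$ and $j=\beta+1$. Then $B$ announces all of their
names, or $\beta+1$ names smaller than one of them. Either way it announces more than
$\beta$ names. If $P_i$ has at most $\beta$ blocks, this is impossible. So each node only
has to count the announcements of its block.
\end{proof}

\subsection{Main result and an application}

\begin{theorem*}[Detailed version of Theorem~\ref{thm:main}]
Suppose that the parts have a $T$-restricted shortcut with congestion $c$ and block
parameter $b$, and let $R=\lfloor\log_{3/2}N\rfloor+1$. A deterministic CONGEST algorithm
finds a $T$-restricted shortcut with congestion $6cR+1$ and block parameter $3b$ in
$O(b(D+c)R)$ rounds.
\end{theorem*}

In a graph of genus at most $g$, where $g\ge1$, the hypothesis holds with $c=O(gD\log D)$
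and $b=O(\log D)$ for every family of parts and every spanning tree of depth $O(D)$. This
is the existence theorem of~\cite{GH16}, in the form stated in~\cite[Section~3.2]{HIZ}.
Hence the construction of~\cite{HIZ} for these graphs needs no randomness.

\begin{corollary}
Given a bound $g\ge1$ on the genus of $G$, a shortcut with congestion $O(gD\log D\log N)$
and block parameter $O(\log D)$ can be found deterministically in $O(gD\log^2D\log N)$
rounds.
\end{corollary}

\section{Constructing Tree-Restricted Shortcuts}

We first derive the theorem from a guarantee on one subroutine, and then prove that
guarantee.

\subsection{Overview of the algorithm}

Order $V$ by the depth-first preorder of $T$ that visits children by increasing ID. For
each node $v$, the set $T_v$ of its descendants, including $v$, is an interval in this
order. Let $W_v$ be the word obtained by writing down the part IDs of the nodes of $T_v$
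in order, skipping nodes that are in no part.

\paragraph{Subroutine \Fn{BothEnds}:}
For each non-root node $v$, let $L_v$ consist of the first $3c$ distinct IDs met when
reading $W_v$ from the left, together with the first $3c$ distinct IDs met when reading it
from the right. If $W_v$ has fewer than $3c$ distinct IDs, take them all.

\medskip
These lists define a shortcut of load at most $6c$.

\begin{lemma}\label{lem:core}
Suppose that a nonempty family of parts has a shortcut with load at most $c$ and with $M$
blocks in total. Then the shortcut defined by \Fn{BothEnds} for this family
\begin{enumerate}
\item[(a)] has fewer than $2M$ blocks in total, and
\item[(b)] can be found deterministically in $O(D+c)$ rounds.
\end{enumerate}
\end{lemma}

\paragraph{The full algorithm:}
Initially all parts are active. Repeat the following while some part is active.
\begin{enumerate}
\item Run \Fn{BothEnds} on the active parts, treating all other nodes as being in no part.
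\item Apply Lemma~\ref{lem:verify} to the resulting shortcut, with $K=6c$ and $\beta=3b$.
Deactivate each part that has at most $3b$ blocks.
\end{enumerate}
In the output, each part keeps all edges assigned to it in any iteration.

\begin{proof}[Proof of Theorem~\ref{thm:main} and its detailed version]
Suppose that an iteration starts with $N'\ge1$ active parts. Restricted to them, the
promised shortcut has load at most $c$ and at most $bN'$ blocks. By Lemma~\ref{lem:core}(a),
\Fn{BothEnds} produces fewer than $2bN'$ blocks, so fewer than $2N'/3$ parts have more than
$3b$ blocks. Hence there are at most $R$ iterations, and the output has load at most $6cR$.
Each part has at most $3b$ blocks in its last iteration, and adding its edges from earlier
iterations cannot increase this number.

By Lemmas~\ref{lem:core}(b) and~\ref{lem:verify}, an iteration takes $O(b(D+c))$ rounds.
This includes one upward and one downward wave to test whether any part is still active.
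\end{proof}

\subsection{Counting the blocks}

\begin{proof}[Proof of Lemma~\ref{lem:core}(a)]
Call the assumed shortcut the \emph{reference} shortcut and denote its lists by $C_v$, so
that $|C_v|\le c$. We write $H_i$ and $L_v$ for the shortcut defined by \Fn{BothEnds}. A
block can leave $T_v$ only through the parent edge of $v$. Therefore
\begin{equation}\label{eq:inside}
\text{if $u\in P_i\cap T_v$ and $i\notin C_v$, then the reference block of $P_i$ containing
$u$ lies in $T_v$.}
\end{equation}

For each part $P_i$, \emph{mark} the first and the last node of $P_i$ in each of its
reference blocks. At most $2M$ nodes are marked. Cut the ordered set $V$ into at most
$\lceil M/c\rceil$ nonempty intervals, called \emph{segments}, each containing at most $2c$
marked nodes. The \emph{anchor} of a segment $X$ is the deepest node $a$ with
$X\subseteq T_a$.

\medskip\noindent
\textbf{Claim.} \emph{For each $u\in P_i$, the path from $u$ to the anchor of its segment
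lies in $H_i$.}

\smallskip
Let $X$ be the segment and $a$ its anchor, and let $v\ne a$ be a node of the path. We must
show that $i\in L_v$. The interval $T_v$ meets the interval $X$ but does not contain it, so
$Y=X\cap T_v$ is a prefix or a suffix of $T_v$.

Suppose that $Y$ is a prefix. Consider a part $P_j$ with $j\notin C_v$ that has a node
$y\in Y$. By~\eqref{eq:inside}, the first node of $P_j$ in the reference block of $y$ lies
in $T_v$. It comes no later than $y$, so it lies in $Y$. Thus $P_j$ contains a marked node
of $X$. As the parts are disjoint, there are at most $2c$ such parts, and so at most
$2c+|C_v|\le3c$ parts meet $Y$. Since $Y$ is a prefix of $T_v$, all of their IDs are in
$L_v$. One of them is $i$, because $u\in Y$. If $Y$ is a suffix, the same argument applies
from the right, using last nodes. This proves the claim.

\medskip
Call a pair $(i,x)$ a \emph{witness} if $x$ is the top of a reference block of $P_i$, or if
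$x$ is an anchor and $i\in C_x$. There are $M$ witnesses of the first kind. The first
segment contains the root, so its anchor is the root, whose list is empty. Hence there are
at most $c(\lceil M/c\rceil-1)<M$ witnesses of the second kind.

Now take a block of $P_i$ in $(V,H_i)$ and a node $u\in P_i$ in it. By the claim, the block
contains the path from $u$ to an anchor $a$. If $i\in C_a$, then $(i,a)$ is a witness.
Otherwise, by~\eqref{eq:inside}, the top of the reference block of $u$ lies on this path.
In both cases the block contains a node $x$ such that $(i,x)$ is a witness. The blocks of
one part are disjoint, so no witness is used twice. Hence there are fewer than $2M$ blocks.
\end{proof}

\subsection{An $O(D+c)$-round implementation}

\begin{proof}[Proof of Lemma~\ref{lem:core}(b)]
For a word $U$, let $\first_t(U)$ be the subword formed by the first occurrences of its
first $t$ distinct letters (or of all its distinct letters, if there are fewer). Let $v$
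have children $w_1,\dots,w_d$ in order, and let $x_v$ be its part ID, or the empty word if
it has none. Then $W_v=x_vW_{w_1}\cdots W_{w_d}$, and
\begin{equation}\label{eq:first}
\first_t(W_v)=\first_t\bigl(x_v\,\first_t(W_{w_1})\cdots\first_t(W_{w_d})\bigr).
\end{equation}
Indeed, an occurrence kept in $\first_t(W_v)$ is preceded by no copy of itself and by fewer
than $t$ distinct letters. It is therefore also kept when $\first_t$ is applied to its own
factor. Deleting any of the other occurrences does not change $\first_t(W_v)$.

Run $3c$ upward waves. In wave $t$, node $v$ sends the $t$-th letter of $\first_t(W_v)$, if
there is one. It can compute this letter by~\eqref{eq:first}, since by induction each child
$w$ has sent exactly $\first_t(W_w)$ in waves $1,\dots,t$. Another $3c$ waves do the same
for the reversed words, with the children in reverse order and $x_v$ last. After these $6c$
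waves, both $v$ and its parent know $L_v$.
\end{proof}

\end{document}
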